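# Sinai's problem in infinite horizon: limit theorems for a Lorentz gas with a defect

Claude

*Autonomous unpublished manuscript*

## 1. Results

A *scatterer* is a compact convex planar set with $C^3$ boundary of positive curvature. A *table* is a locally finite family of disjoint scatterers. Let $\mathcal S^0$ be a nonempty $\mathbb Z^2$-periodic table satisfying one of the following.

* **(FH)** Every line meets the interior of a scatterer. Put $\mathfrak a_n=\sqrt n$.
* **(IH)** Two nonparallel lines miss all scatterers. Put $\mathfrak a_n=\sqrt{n\log n}$.

Let $\mathcal S$ be **any** table that differs from $\mathcal S^0$ in finitely many scatterers. The defect need not be small, and it may block corridors.

For a scatterer $s$, let $M_s$ be its set of outgoing unit vectors. Its coordinates are arc length $r$ and the angle $\varphi$ from the outer normal, both counterclockwise. The collision maps $T:M\to M$ of $\mathcal S$ and $T_0:M^0\to M^0$ of $\mathcal S^0$ preserve $\mu=c\cos\varphi\,dr\,d\varphi$, normalized to give a period cell mass 1. Write $\omega_i$, $q_i$ and $\tau_i$ for the $i$-th scatterer, collision point and flight length.

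Label each scatterer by $z(s)\in\mathbb Z^2$, equivariantly on $\mathcal S^0$ and arbitrarily on the new scatterers. On the quotient $(\bar M,\bar T,\bar\mu)$ of the periodic system, let $\Psi$ be the change of label, and put
$$S_n=\sum_{i<n}\Psi\circ\bar T^i,\qquad p_n(a)=\bar\mu(S_n=a),\qquad \bar\tau=\bar\mu(\tau_0).$$

### Previous results

For the periodic table, $(q_{nt}/\mathfrak a_n)_t$ converges to a nondegenerate Brownian motion $B$. This is due to Bunimovich, Sinai and Chernov [BSC] under (FH), and to Chernov and Dolgopyat [CD], following [SV2], under (IH). Szász and Varjú [SV1, SV2] proved the local limit theorem
$$\sup_a|\mathfrak a_n^2p_n(a)-\Phi(a/\mathfrak a_n)|\to0,\tag{1}$$
where $\Phi$ is the density of $B_1$. Refinements, including [PT] and the source paper [P], also require periodicity.

Sinai asked in 1981 whether the Brownian limit survives a local defect. Dolgopyat, Szász and Varjú [DSV] proved that it does under (FH). For finite-horizon gases with a defect, ergodicity [L] and mixing results for global observables [DN] are also known. Under (IH), the results I know concern random-walk models: Paulin and Szász [PS] and Nándori [N].

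To my knowledge, Sinai's problem under (IH) has remained open, as has the local limit theorem with a defect in either horizon. This account is from memory, without a literature search.

### New results

**Theorem A.** *Assume (IH). For every initial probability $\mathbb P\ll\mu$, the linearly interpolated process $(q_{nt}/\sqrt{n\log n})_{t\ge0}$ of the table $\mathcal S$ converges in law to the same Brownian motion $B$ as for $\mathcal S^0$. In continuous time, with any absolutely continuous initial law, the limit is $(B_{t/\bar\tau})_t$.*

**Theorem B.** *Assume (FH) or (IH). For every $\varepsilon>0$, uniformly in $s,s'\in\mathcal S$ and in Lipschitz functions $f$ on $M_s$ and $g$ on $M_{s'}$,*
$$\int f\cdot g\circ T^n\,d\mu=\mu(f)\mu(g)\,p_n\big(z(s')-z(s)\big)+O\big(n^{-3/2+\varepsilon}\|f\|_{\rm Lip}\|g\|_{\rm Lip}\big).$$

With (1), this is a mixing local limit theorem that holds everywhere, including on the defect. The exponent $3/2$ cannot be improved in this statement: shifting the label of a new scatterer changes the main term by at least $c\,\mathfrak a_n^{-3}$ for some $s'$. Tables whose corridors are all parallel are not treated.

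### The idea taken from the source

In infinite horizon the twisted transfer operators are bounded in a strong norm but continuous only in a weak norm. Pène [P] combines these two kinds of estimate to exploit a zero-sum condition. She subtracts the kernel at the origin and gains a fractional power of time.

Here I regard the defect as a collection of sources and sinks in the periodic gas, so that conservation of mass supplies the zero sum (Sections 5 and 6). Sections 3 and 4 show that the total strength of the sources up to time $n$ is $O(n^\varepsilon)$.

**Conventions.** Constants $C,c>0$ and $\lambda\in(0,1)$ may change from line to line. *Negligible* means $O(n^{-A})$ for every $A$. Time reversal is $\iota(r,\varphi)=(r,-\varphi)$, and $T^{-1}=\iota T\iota$. A flight is *regular* if it is finite and tangent to no scatterer.

## 2. Quoted facts about the periodic gas

Besides (1) and the invariance principle under $\bar\mu$, I use three facts. All concern only the periodic table.

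**(P1)** [CM, Ch. 4] Let $\mathcal P_j$ be the partition of $M^0$, modulo null sets, into connected components of the set where $T_0^{j}$ and $T_0^{-j}$ are regular. Its elements have diameter at most $C\lambda^j$.

**(P2)** [Y, C, SV1, SV2; see also PT, P] The quotient Young tower $(\Delta,\nu)$ has a common extension with $(\bar M,\bar\mu)$. It carries a Banach space $\mathcal B\hookrightarrow L^2(\nu)$ containing 1. A function $u$ on $\bar M$ that is constant on the components of the regular set of $\bar T^j$ descends to $\Delta$, with $\|u\|_{\mathcal B}\le Ce^{Cj}\|u\|_\infty$. The transfer operator $P$ and the operators $P_t=P(e^{it\cdot\Psi}\,\cdot)$, $t\in[-\pi,\pi]^2$, satisfy
$$\|P^ku-\nu(u)\|_{\mathcal B}\le C\lambda^k\|u\|_{\mathcal B},\qquad \|P_t^ku\|_{\mathcal B}\le C\lambda^k\|u\|_{\mathcal B}+C\|u\|_1,\tag{2}$$
$$\|P_t^k\|_{\mathcal B}\le Ce^{-ck|t|^2}.\tag{3}$$

**(P3)** Coupling lemma [CM, Ch. 7], in the terminology recalled below. Given $Z_0$ and $\eta>0$, there is $k$ with the following property. Every standard family on $\bar M$ of mass 1 with $Z\le Z_0$ can be coupled with $\bar\mu$ so that, with probability at least $1-\eta$, the two points lie on one stable manifold at time $k$.

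## 3. Standard pairs in the presence of a defect

This section adapts classical arguments of Sinai and Chernov [CM, Ch. 5]. I give proofs because $\mathcal S$ has no compact quotient and may have unbounded flights. Everything applies to both tables with common constants.

**Lemma 1.** *There is a finite set $\mathcal E\subset\mathbb Z^2\setminus\{0\}$ with the following property. A segment of length $\tau\ge C$ that meets no scatterer's interior has direction within $C/\tau$ of some $e\in\mathcal E$. If it ends on a scatterer at distance at least $C$ from the origin, then $\cos\varphi\le C\tau^{-1/2}$ there.*

*Proof.* The periodic scatterers contain a lattice of equal discs. Outside finitely many rational directions, every line enters one of these discs. By compactness, a long free segment makes a small angle $\beta$ with one of those directions. It cannot then cross a row of discs in that direction, so its length is at most $C/\beta$. A free segment for $\mathcal S$ contains a free segment for $\mathcal S^0$ of length $\tau/2-C$. This proves the first assertion.

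Suppose the segment ends at $q\in\partial s$. Inscribe in $s$ a disc of fixed radius $r_1$ tangent at $q$. The line passes at distance $r_1|\sin\varphi|$ from its centre. The segment misses the translated open disc in the scatterer $s-e$. Hence $r_1|\sin\varphi|+C/\tau\ge r_1$. ∎

Consequently, for each $l$, only boundedly many scatterers at distance in $[l,l+1]$ from a given one can be reached from it in one flight. Also
$$\bar\mu(|\Psi|>R)\le CR^{-2},\qquad\text{so }\Psi\in L^p(\bar\mu)\text{ for all }p<2.\tag{4}$$

Let $\kappa$ be the curvature and $\vartheta$ the outgoing direction, so that $d\vartheta=\kappa\,dr+d\varphi$. Along an increasing curve put $v=dr/d\vartheta$, $w=v\cos\varphi$ and $\rho=\tau+w$. With index 1 denoting the next collision, the reflection law gives
$$\cos\varphi_1|dr_1|=\rho|d\vartheta|,\quad \Lambda:=\Big|\frac{d\vartheta_1}{d\vartheta}\Big|=1+\frac{2\kappa_1\rho}{\cos\varphi_1},\quad v_1=\frac{\rho}{\cos\varphi_1+2\kappa_1\rho}.\tag{5}$$
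The image has slope $\kappa_1+\cos\varphi_1/\rho$. Put $c_*=2\kappa_{\min}\tau_{\min}$ and $\Lambda_0=1+c_*$, so that $\Lambda\ge\Lambda_0$. Differentiating (5) and using $|d\tau|\le|dr|+|dr_1|$ gives
$$(\cos\varphi_1+c_*)\Big|\frac{dv_1}{d\vartheta_1}\Big|\le C+\Lambda_0^{-2}(\cos\varphi+c_*)\Big|\frac{dv}{d\vartheta}\Big|.$$
Thus, for any large $D$, the class of curves with slope in $[1/D,D]$ and $(\cos\varphi+c_*)|dv/d\vartheta|\le D$ is invariant. On such curves, $|d\log\Lambda/d\vartheta_1|\le C/\cos\varphi_1$.

Cut each $M_s$ into *strips* along the lines $|\varphi|=\pi/2-k^{-2}$, $k\ge k_0$. Within strips, $\log\cos\varphi$ is uniformly $\frac13$-Hölder. So is $\log\Lambda$ as a function of $\vartheta_1$, when the image lies in one strip.

* A *standard curve* $W$ is a curve of the above class, contained in one strip, with $\vartheta$-length $|W|\le\delta$.
* A *standard pair* is such a curve with a probability density whose logarithm is $\frac13$-Hölder with constant $H$.
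* A *standard family* $\mathcal G$ is a mixture of pairs with finite mixing measure $\pi$. Its mass is $|\mathcal G|$, and $Z(\mathcal G)=\int|W|^{-1}d\pi$.

For large $H$, the image $T\mathcal G$ is standard once we cut at singularities and strip boundaries, and divide longer curves into pieces of length in $[\delta/2,\delta]$. Restricting to an event determined by $\omega_0,\dots,\omega_k$ selects a subfamily of $T^k\mathcal G$. A set that meets each standard curve in length at most $\eta$ has $\mathcal G$-measure at most $C\eta Z(\mathcal G)$.

Foliate $M_s$ by the curves $d\varphi=\kappa\,dr$. For large $H$, this shows that $f\mu|_{M_s}$ is standard with bounded $Z$ whenever $1\le f\le3$ and $\mathrm{Lip}(f)\le1$. The restriction of $\mu$ to a small box of this foliation is standard with finite $Z$.

**Lemma 2 (growth).** *For large $k_0,D,H$ and then small $\delta$, there is $Z_*$ such that*
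$$Z(T^k\mathcal G)\le\lambda^kZ(\mathcal G)+\tfrac12Z_*|\mathcal G|.$$
*Families of mass 1 with $Z\le Z_*$, called proper, remain proper.*

*Proof.* Call a maximal interval of regular flights in $W$ a branch. The rays of $W$ diverge. If two branches land on the same scatterer, a third scatterer lies between their flights, so their landing points are at least $c$ apart. Hence each target receives boundedly many branches.

Let $W_i$ be the pieces obtained by also cutting along preimages of strip boundaries. We bound $\sum_i\sup_{W_i}\Lambda^{-1}$. By (5), a branch with flight length about $l$ and $\cos\varphi_1\le\eta$ contributes at most $C\sqrt\eta/l$. By Lemma 1, targets at distance greater than $l_0$ contribute at most
$$C\sum_{l\ge l_0}l^{-5/4}+C/l_0.$$
The last term accounts for the finitely many targets near the origin.

Up to distance $l_0$ the beam has width $O_{l_0}(\delta)$, so each target receives at most one branch. If a target is hit with $\cos\varphi_1>C_{l_0}\sqrt\delta$, every ray of the beam, prolonged, crosses it. At most one target is of this kind, since it hides those behind it. Therefore
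$$\sum_i\sup_{W_i}\Lambda^{-1}\le\Lambda_0^{-1}+C/k_0+Cl_0^{-1/4}+C_{l_0}\delta^{1/4}\le\zeta<1.$$
Standard densities vary by a factor at most $e^{H\delta^{1/3}}$. Hence
$$Z(T\mathcal G)\le e^{H\delta^{1/3}}\zeta Z(\mathcal G)+2|\mathcal G|/\delta.$$
Take $\delta$ small and iterate. ∎

Lemmas 1 and 2 give
$$\mathcal G(\tau_i>R)\le CZ(\mathcal G)/R.\tag{6}$$
Two orbits on one stable manifold have displacements and total lengths that differ by a bounded amount. So (P3), (6), the invariance principle and the ergodic theorem give the following.

**(U)** *In the periodic table, $(q_{nt}-q_0)/\mathfrak a_n\Rightarrow B_t$ and $n^{-1}\sum_{i<nt}\tau_i\to\bar\tau t$ in probability, uniformly over standard families of mass 1 with bounded $Z$.*

Call a connected piece $V$ of a level curve of $\vartheta\circ T^n$ *$n$-stable* if $T^n$ is regular on it. By the time reverse of (5), its first $n$ images are uniformly decreasing curves. Their Euclidean lengths satisfy
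$$\operatorname{len}T^iV\le C\Lambda_0^{-i}\operatorname{len}V,\qquad \operatorname{len}T^{i+1}V\le C\tau_i^{-1}\operatorname{len}T^iV.\tag{7}$$

**Lemma 3 (holonomy).** *Let $W$ be standard and let $\widetilde W$ be $\eta$-close to it in $C^1$. For every $n$ there are a set $W'\subset W$ with $|W\setminus W'|\le C\eta$ and an injection $\mathsf h:W'\to\widetilde W$ with Jacobian $e^{O(\eta^{1/3})}$. The points $x$ and $\mathsf hx$ are joined by an $n$-stable curve of length at most $C\eta$. The constants do not depend on $n$.*

*Proof.* From $x\in W$, follow the level curve for a length $C\eta$ in both directions, requiring each of its images up to time $n$ to remain in one strip. Put $\eta_i=C\eta\Lambda_0^{-i}$. The continuation can fail in two ways.

First, $T^ix$ may be within $\eta_i$ of a strip boundary. Such points occupy length $O(\eta_i)$ on each standard curve.

Second, a limiting $i$-th flight, from $s$ to $s'$, may be tangent to a third scatterer $s''$. We can choose $s''$ within bounded distance of $s$, of $s'$, or of the origin. Indeed, otherwise the flight also passes alongside $s''\pm e$, with $e$ as in Lemma 1. Since it enters neither, it is parallel to $e$. We may then replace $s''$ by $s''+e$ and repeat.

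On a standard curve, the rays that miss a scatterer at distance $l$ by less than $\eta'$ occupy length $O(\eta'/l)$. The boundedly many $s''$ near $s$ or the origin therefore account for length $O(\eta_i)$. If $s''$ is near $s'$ and at distance $l$ from $s$, then by (7) the flight of $T^ix$ misses it by $O(\eta_i/l)$. These scatterers account for length $O(\eta_i\sum_l l^{-2})$.

Apply Lemma 2 to the measure $d\vartheta$ on $W$. The failures have total length at most $C\sum_i\eta_i\le C\eta$. Discard also the points within $C\eta$ of the ends of $W$. For each remaining $x$, the level curve crosses $\widetilde W$ at one point $\mathsf hx$. Transversality makes $\mathsf h$ injective.

Since $\vartheta(T^nx)=\vartheta(T^n\mathsf hx)$, the Jacobian is the product of the ratios of the factors $\Lambda$ along the two orbits. By (5), $\partial w_1/\partial\rho=\Lambda^{-2}$, and the other partial derivatives of $w_1$ are bounded. Thus
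$$|w_{i+1}-\tilde w_{i+1}|\le\Lambda_0^{-2}|w_i-\tilde w_i|+C\eta_i,$$
which gives $|w_i-\tilde w_i|\le C\eta_i$. The two orbits visit the same strips, so the $i$-th ratio is $e^{O(\eta_i^{1/3})}$. ∎

Approximating by events that depend on finitely many $\omega_i$, we obtain
$$|W\cap E|\le C|\widetilde W\cap E|+C\eta\qquad\text{for all }E\in\sigma(\omega_i:i\ge0).\tag{8}$$

Regard $M_s$ as a torus with coordinates $r$ and $y=\sin\varphi\in\mathbb R/2\mathbb Z$. Translations preserve $\mu$. Let $K_\eta$ be convolution on each torus with a smooth probability kernel of width $\eta$, even in each variable. It is a self-adjoint Markov operator that commutes with $\iota$.

Call $F$ a *test function* if $|F|\le1$ and, for some $n$, its oscillation on every $n$-stable curve is at most the length of that curve.

**Corollary 4.** *For every test function $F$,*
$$\Big|\int\big(F(x+\xi)-F(x)\big)\,d\mathcal G(x)\Big|\le CZ(\mathcal G)|\xi|^{1/6}.$$

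*Proof.* The curves meeting $\{\cos\varphi<|\xi|^{1/4}\}$ carry mass at most $CZ|\xi|^{1/4}$. On the other curves, translation is $\eta$-close to the identity in $C^1$, with $\eta=C|\xi|^{1/2}$. By Lemma 3 and the regularity of the density, the images of a pair under translation and under $\mathsf h$ differ in total variation by at most $C(\eta^{1/3}+\eta/|W|)$. Finally, $|F\circ\mathsf h-F|\le C\eta$. ∎

## 4. The defect is rarely visited

We must first rule out trapping near the defect.

**Proposition 5.** *If $E$ is a finite union of sets $M_s$, then $n^{-1}\sum_{i<n}1_E\circ T^i\to0$ in $L^2(\mu)$.*

*Proof.* The averages converge almost everywhere and in $L^2$. If the limit is nonzero, one of its superlevel sets is an invariant set $A\in\sigma(\omega_i:i\ge0)$ with $0<\mu(A)<\infty$.

*Step 1: $A$ has locally finite perimeter.* Approximate $1_A$ by positive combinations of indicators of boxes, and iterate. By invariance and Lemma 2, we obtain $h_k\to1_A$ in $L^1$ such that $h_k\mu$ is standard with $Z\le C$.

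Let $\xi=(\eta,0)$. The translate of a standard curve $W$ is a union of boundedly many standard curves for a larger choice of $D$. So (8) gives
$$|(W+\xi)\setminus A|\le C|W\setminus A|+C|\eta|.$$
Divide by $|W|$, integrate over the family $h_k\mu$, and let $k\to\infty$. This yields $\mu((A+\xi)\setminus A)\le C|\eta|$. The same argument works for $\xi=(0,\eta)$ on compact subsets of $\{\cos\varphi>0\}$.

Hence $A$ has locally finite perimeter there, and the distributional derivative $\partial_r1_A$ has finite total mass. By the De Giorgi–Federer theorem [EG, Ch. 5], the measure-theoretic boundary $\partial_*A$ is rectifiable and
$$\int_{\partial_*A}|dy|<\infty.\tag{9}$$

*Step 2: this boundary has zero length.* Suppose the part $Q$ of $\partial_*A$ whose tangent satisfies $dr\,d\varphi\ge0$ has positive length. The singularities of $T$ lie on countably many strictly decreasing curves, formed by rays tangent to a scatterer or parallel to some $e\in\mathcal E$. These curves meet $Q$ in zero length. Elsewhere $T$ is a local diffeomorphism, so it preserves $\partial_*A$.

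Inductively, $T^kQ\subset\partial_*A$ up to zero length. For $k\ge1$ its slopes lie in $[1/D,D]$, so $|dy|\asymp\cos\varphi\,|dr|$ on it. By (5), each iteration multiplies $\cos\varphi\,|dr|$ by $1+\tau/w\ge1+c$. This contradicts (9). Tangents with $dr\,d\varphi\le0$ are excluded in the same way using $T^{-1}$.

Thus $A$ is, modulo null sets, a finite union of sets $M_s$. Such a union is not invariant, because an open set of rays leaves it near its rightmost point. ∎

Fix a disc $\mathbb D$ about the origin that contains all added or removed scatterers and a translate of each periodic scatterer. Call a flight, and its initial state, *marked* if the convex hull of $\omega_0\cup\omega_1$ meets $\mathbb D$. Let $N\subset M$ and $N^0\subset M^0$ be the marked sets. Then
$$U:=M\setminus N=M^0\setminus N^0,\qquad T=T_0\text{ on }U.$$
By Lemma 1, for large $l$ only boundedly many scatterers at distance in $[l,l+1]$ from the origin carry marked states. On each of them,
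$$N\cap M_s\subset\{\vartheta\text{ within }C/l\text{ of }\mathcal E,\ \cos\varphi\le Cl^{-1/2}\},\tag{10}$$
and this set has measure $O(l^{-2})$.

**Proposition 6.** *Fix $\varepsilon>0$. Uniformly over standard families with bounded $Z$, the set of orbits with more than $n^\varepsilon$ marked flights up to time $n$ has negligible measure.*

*Proof.* We first find $n_1$ such that every proper family satisfies
$$\mathcal G(\text{no marked flight at times in }[n_1,n])\ge cn^{-\varepsilon}.\tag{11}$$

Choose $\eta>0$ with $1-4\eta\ge2^{-\varepsilon}$. Call a curve *long* if its length is at least $\eta/Z_*$. A proper family gives long curves mass at least $1-\eta$. Choose $b>0$ so that $B_1$ lies in any given disc of radius $3b$ with probability less than $\eta$.

Planar Brownian motion does not hit points. So, uniformly over starting points at distance at least $b$ from the origin, it avoids some fixed small disc about the origin up to time 1 with probability at least $1-\eta$.

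By (U) and Lemma 2, the following holds for all $t\ge t_0$. From a long pair at distance at least $b\mathfrak a_t$, with probability at least $1-4\eta$, the next $t$ flights are unmarked and end on a long pair at distance at least $b\mathfrak a_{2t}$. This event has the same probability for $T$ as for $T_0$.

To start the induction, let $E$ be the union of the $M_s$ within distance $b\mathfrak a_{t_0}$ of the origin, and let $F=n_1^{-1}\sum_{i<n_1}1_E\circ T^i$. Corollary 4 gives
$$\mathcal G(F)\le\mathcal G(K_{\eta'}F)+C\eta'^{1/6}\le C\eta'^{-2}\|F\|_2+C\eta'^{1/6}.$$
By Proposition 5, this is at most $1/2$ for suitable $\eta'$ and $n_1$. So at some time $i<n_1$, mass at least $1/4$ lies on long pairs outside $E$. Applying the previous paragraph with $t=t_0,2t_0,4t_0,\dots$ proves (11).

Now put $j=\lceil\log^3n\rceil$. Let $\sigma_1$ be the first time at which a marked flight has just ended. Let $\sigma_{k+1}$ be the first such time after $\sigma_k+j+n_1$. Put $m_k=\mathcal G(\sigma_k\le n)$.

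The family $\sum_{i\le n}T^i(\mathcal G|_{\sigma_k=i})$ has mass $m_k$ and $Z\le Cn$. If $m_k\ge e^{-\log^2n}$, its normalization is proper after $j$ further steps. Then (11) gives $m_{k+1}\le(1-cn^{-\varepsilon})m_k$.

Hence $m_k$ is negligible for $k=\lceil n^{2\varepsilon}\rceil$. When $\sigma_k>n$, there are $O(kj)$ marked flights. Since $\varepsilon$ is arbitrary, the proposition follows. ∎

**Corollary 7.** *For every $\varepsilon>0$, uniformly in $s$,*
$$\sum_{i\le n}1_{M_s}\circ T^{-i}\le n^\varepsilon+R_n,\qquad 0\le R_n\le n+1,\quad\mu(R_n)\text{ negligible}.$$

*Proof.* Let $E\subset M_s$ be the set of points that visit $s$ more than $n^\varepsilon$ times up to time $n$. We claim that $\mu(E)$ is negligible. If $s$ meets $\mathbb D$, this is Proposition 6.

Otherwise, apply Proposition 6 to $\mathcal S^0$ and translate. The set $E^0\subset M_s$ of points whose $T_0$-orbit visits $s$ more than $n^{\varepsilon/3}$ times has negligible measure, and so does $\bigcup_{i\le n}T^{-i}E^0$. Outside this union, each unmarked stretch contains at most $n^{\varepsilon/3}$ visits. Outside another negligible set, there are at most $n^{\varepsilon/3}+1$ stretches. This proves the claim.

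Considering the earliest visit to $M_s\setminus E$ shows that $\sum_{i\le n}1_{M_s\setminus E}\circ T^{-i}\le n^\varepsilon$. Take $R_n=\sum_{i\le n}1_E\circ T^{-i}$. ∎

## 5. A source is asymptotically determined by its mass

Fix $\gamma\in(0,1)$ and put $\beta=(1+\gamma)/2$. Given large $n$, set
$$\eta=e^{-\log^2n},\qquad K=K_\eta,\qquad j=\lceil\log^3n\rceil,\qquad J=\lceil\log^4n\rceil.$$
On $M^0$ define
$$\Gamma_k^a=p_k(z-a),\qquad \Theta_a=|z-a|^\gamma+\sum_{|i|\le J}(1+|\Psi|\circ T_0^i)^\gamma.$$
The Fourier transform of $p_k$ is $\phi_k(t)=\nu(P_t^k1)$. We repeatedly use $|e^{ix}-1|\le2|x|^\gamma$ and $|\Psi|^\gamma\in L^2$. From (3) and Plancherel's identity,
$$\begin{gathered}\|\Gamma_k^a\|_\infty\le C/k,\qquad\|\Gamma_k^a\|_2\le Ck^{-1/2},\\ \|\Gamma_k^a-\Gamma_k^0\|_2\le C|a|^\gamma k^{-\beta},\qquad\|\Gamma^a_{k+1}-\Gamma^a_k\|_2\le Ck^{-\beta}.\end{gathered}\tag{12}$$
For the last bound, use $\phi_{k+1}-\phi_k=\nu((e^{it\cdot\Psi}-1)P_t^k1)$.

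**Proposition 8.** *Let $0\le h\le3$, and suppose $h\mu$ is a standard family on $M^0$ with bounded $Z$. For $4J\le k\le n$ and $a\in\mathbb Z^2$,*
$$\|K(h\circ T_0^{-k})-\mu(h)\Gamma_k^a\|_2\le Ck^{-\beta}\int h\,K\Theta_a\,d\mu+\text{negligible}.$$

*Proof.* By translation, assume $a=0$.

*Step 1: combining the two norms.* For $u\in\mathcal B$, the function $P_t^Ju-\nu(u)$ has $\mathcal B$-norm at most $C\|u\|_{\mathcal B}$. Its $L^1$-norm is at most $\nu(|e^{it\cdot S_J}-1||u|)+C\lambda^J\|u\|_{\mathcal B}$. Apply $P_t^J$ again and use (2):
$$\|P_t^{2J}u-\nu(u)P_t^J1\|_{\mathcal B}\le C|t|^\gamma\nu(|S_J|^\gamma|u|)+C\lambda^J\|u\|_{\mathcal B}.\tag{13}$$

Take $u=P_t^{k-2J}1$. Use (3), Cauchy–Schwarz and $\|P_t^J1-1\|_2\le CJ|t|^\gamma$. They bound the $L^2$-distance from $P_t^k1$ to a constant, and hence to its mean:
$$\|P_t^k1-\phi_k(t)\|_2\le C(J|t|^\gamma+\lambda^J)e^{-ck|t|^2}.\tag{14}$$

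*Step 2: smoothing the source.* Let $\Pi$ be conditional expectation onto $\mathcal P_j$, and put $h'=\Pi Kh$. By (P1), for any $u$,
$$|\Pi Ku-Ku|\le C\lambda^j\eta^{-3}\int_{M_s}|u|\,d\mu\quad\text{on }M_s.$$
Thus $\|h'-Kh\|_1$ is negligible. By duality, so is the $L^2$ operator norm of $K-K\Pi$. Since $\int_{M_s}\Theta_0\le C\inf_{M_s}\Theta_0$, we also have
$$I:=\int h'\Theta_0\,d\mu\le C\int h\,K\Theta_0\,d\mu.$$

If $G$ is $\mathcal P_j$-measurable and $|G|\le1$, then $G\circ T_0^k$ is a test function. By Corollary 4, $\Pi((h-h')\circ T_0^{-k})$ is therefore negligible in $L^1$. Being bounded, it is negligible in $L^2$. Since $K\Gamma_k^0=\Gamma_k^0$, it remains to estimate $\Pi(h'\circ T_0^{-k})-\mu(h)\Gamma_k^0$.

*Step 3: Fourier transform.* Put
$$\hat h_t(x)=\sum_{b\in\mathbb Z^2}e^{it\cdot b}h'(x+b),\qquad u_t=e^{-it\cdot S_j}\,\hat h_t\circ\bar T^j.$$
By (P2), $u_t$ descends to the tower, and $\|u_t\|_{\mathcal B}\le Ce^{Cj}\eta^{-2}$. So $\lambda^J\|u_t\|_{\mathcal B}$ is negligible.

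For $\mathcal P_j$-measurable $G\in L^2$, define $\hat G_t$ in the same way. The identity $S_k\circ\bar T^j=S_k+S_j\circ\bar T^k-S_j$ gives
$$\int h'\,\overline G\circ T_0^k\,d\mu=\frac1{4\pi^2}\int\nu\Big(\overline{\hat G_t}\circ\bar T^j\;e^{it\cdot S_j}P_t^ku_t\Big)\,dt.$$
By duality and Plancherel's identity,
$$\|\Pi(h'\circ T_0^{-k})-\mu(h)\Gamma_k^0\|_2^2\le\int\|e^{it\cdot S_j}P_t^ku_t-\mu(h)\phi_k(t)\|_2^2\,dt.\tag{15}$$

The definition of $\Theta_0$ gives
$$|\nu(u_t)-\mu(h)|\le2|t|^\gamma I,\qquad\nu(|S_J|^\gamma|u_t|)\le I,\qquad J\mu(h)\le I.$$
Apply (13) to $u_t-\mu(h)$, and then apply (3):
$$\|P_t^ku_t-\mu(h)P_t^k1\|_2\le CI|t|^\gamma e^{-ck|t|^2}+\text{negligible}.$$
By (14) and $\|e^{it\cdot S_j}-1\|_2\le CJ|t|^\gamma$, the norm under the integral in (15) obeys the same bound. Finally, $|t|^\gamma e^{-ck|t|^2}$ has $L^2(dt)$-norm $O(k^{-\beta})$. ∎

We also need a convolution estimate. Time reversal makes $p_k$ even, and $|\phi_n-\phi_m\phi_{n-m}|\le\|P_t^m1-\phi_m\|_1$. Integrating (14) therefore gives, for $n/3\le m\le2n/3$,
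$$\langle\Gamma_m^a,\Gamma_{n-m}^{a'}\rangle=p_n(a'-a)+O(Jn^{-1-\gamma/2}).\tag{16}$$

## 6. Proof of Theorem B

By linearity, assume $1\le f,g\le3$ on their respective components, with Lipschitz constants at most 1. Put $a=z(s)$, $a'=z(s')$ and $L=4J+1$. Fix a small $\varepsilon>0$, and choose $\gamma$ so that $1-\beta<\varepsilon$. Throughout, $m$ ranges over the integers in $[n/3,2n/3]$.

**Step 1: the defect as sources and sinks.** Put
$$f_i=f\circ T^{-i},\qquad b_i=\int_Nf_i\,d\mu.$$
Proposition 6 gives $\sum_{i\le n}b_i\le Cn^\varepsilon$. Define functions on $M^0$ by
$$e_0=(1_Uf)\circ T_0^{-1},\qquad e_i=\big((1_U-1_{TU})f_i\big)\circ T_0^{-1}\quad(i\ge1).$$
Since $(1_Uf_{i-1})\circ T_0^{-1}=1_{TU}f_i$, telescoping gives the Duhamel formula
$$\widetilde F_m:=(1_Uf_{m-L})\circ T_0^{-L}=\sum_{i=0}^{m-L}e_i\circ T_0^{-(m-i-1)}.\tag{17}$$
Conservation of mass gives the cancellation that replaces the zero-sum hypothesis of [P]:
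$$\mu(e_0)=\mu(f)-b_0,\qquad\mu(e_i)=b_{i-1}-b_i.\tag{18}$$

The positive and negative parts of $e_i$ are obtained from $T^i(f\mu)$ by selecting a subfamily, applying $T_0$, and selecting again. They therefore satisfy the hypotheses of Proposition 8.

**Step 2: the strength of the sources.** For $i\ge1$, $e_i$ is supported in $Y=T_0N^0\cup T_0^2N^0$. Put
$$\Sigma=1+|\Psi|\circ\bar T^{-1}+|\Psi|\circ\bar T^{-2}.$$
At most $C\Sigma(x)$ lattice translates of a point $x\in\bar M$ lie in $Y$, and they satisfy $|z|\le C\Sigma(x)$.

Choose $q>1$ with $p:=1+\gamma q<2$. The periodic function $\Theta'=\Theta_0-|z|^\gamma$ has $L^{p/\gamma}(\bar\mu)$-norm at most $CJ$, by (4). Hölder's inequality gives
$$\int_Y(K\Theta_0)^q\,d\mu\le C\int\Sigma\,(\Sigma^\gamma+K\Theta')^q\,d\bar\mu\le CJ^q.$$
Also $\mu(Y)<\infty$. Put $w_i=\int|e_i|K\Theta_0\,d\mu$. Corollary 7, with Hölder's inequality for its remainder, gives
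$$\sum_{1\le i\le n}w_i\le CJn^\varepsilon.$$
Similarly, $\int e_0K\Theta_a\,d\mu\le CJ$.

**Step 3: cancellation.** Apply Proposition 8 to (17), with centre $a$ for $e_0$ and centre $0$ for the other terms. By (18) and summation by parts, the main terms add up to
$$\mu(f)\Gamma_{m-1}^a+b_0(\Gamma_{m-2}^0-\Gamma_{m-1}^a)+\sum_{i=1}^{m-L-1}b_i(\Gamma_{m-i-2}^0-\Gamma_{m-i-1}^0)-b_{m-L}\Gamma_{L-1}^0.$$
By (10), $b_0|a|^\gamma\le C$. Put $E_m=\|K\widetilde F_m-\mu(f)\Gamma_m^a\|_2$. Then (12) gives
$$E_m\le CJn^{-\beta}+C\sum_{i=1}^{m-L}\frac{w_i+b_i}{(m-i)^\beta}+Cb_{m-L}.$$
Summing over $m$ yields $\sum_mE_m\le Cn^{3\varepsilon}$.

**Step 4: returning to true orbits.** Let $F_m$ be $f_m$ restricted to the points whose preceding $L$ flights are unmarked. Then $0\le F_m\le\widetilde F_m$, and
$$\|\widetilde F_m-F_m\|_1\le d_m:=\sum_{i=m-L}^{m-1}b_i.$$
The nonnegative function $K(\widetilde F_m-F_m)$ is at most $C/n+|K\widetilde F_m-\mu(f)\Gamma_m^a|$. Splitting it at height $C/n$ bounds its $L^2$-norm by $C(d_m/n)^{1/2}+E_m$. Since $\sum_m d_m\le CLn^\varepsilon$, Cauchy–Schwarz gives
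$$\sum_m\|KF_m-\mu(f)\Gamma_m^a\|_2\le Cn^{3\varepsilon}.\tag{19}$$

Let $G_m$ be $g\circ T^{n-m}$ restricted to the points whose next $L$ flights are unmarked. Applying (19) to $g\circ\iota$ gives
$$\sum_m\|KG_m-\mu(g)\Gamma_{n-m}^{a'}\|_2\le Cn^{3\varepsilon}.\tag{20}$$

**Step 5: choosing the splitting time.** Let $I_n=\int f\cdot g\circ T^n\,d\mu$. The difference $I_n-\langle F_m,G_m\rangle$ is nonnegative. It is the contribution of orbits with a marked flight at a time in $[m-L,m+L)$. By Proposition 6,
$$\sum_m\big(I_n-\langle F_m,G_m\rangle\big)\le2Ln^\varepsilon I_n+\text{negligible}.\tag{21}$$

By Markov's inequality, there is an $m$ at which each summand in (19), (20) and (21) is at most four times its average.

The measure $F_m\mu$ is standard with bounded $Z$, and $G_m$ is a bounded multiple of a test function. By Corollary 4, $\langle F_m,G_m\rangle$ differs negligibly from $\langle F_m,K^2G_m\rangle=\langle KF_m,KG_m\rangle$. Using $\|\Gamma_m^a\|_2+\|\Gamma_{n-m}^{a'}\|_2\le Cn^{-1/2}$, we obtain
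$$\big(1+O(Ln^{\varepsilon-1})\big)I_n=\mu(f)\mu(g)\langle\Gamma_m^a,\Gamma_{n-m}^{a'}\rangle+O(n^{-3/2+3\varepsilon}).$$
In particular $I_n=O(1/n)$, so the correction on the left is absorbed into the error. Now (16) proves the theorem, since $\varepsilon$ is arbitrary. ∎

## 7. Proof of Theorem A

By $L^1$ approximation, we may assume that $\mathbb P$ is normalized $\mu$ on a small box in some $M_s$. It is then standard and dominated by $C\mu|_{M_s}$. By scaling, it suffices to treat $t\in[0,1]$. Fix $\alpha\in(0,1/4)$ and put $n_0=\lfloor n^{1-\alpha}\rfloor$.

**Step 1: the defect is unlikely to be visited after time $n_0$.** By (10), the indicator of the marked states on a scatterer at distance $l$ has a majorant with integral $O(l^{-2})$ and Lipschitz norm $O(l)$. For $l\le R:=n^{1/10}$, use Theorem B and (1). For $l>R$, use Corollary 7. The expected number of marked flights at times in $[n_0,n]$ is then at most
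$$C\sum_{i=n_0}^n\frac1{i\log i}+C_\varepsilon R^2n_0^{-1/2+\varepsilon}+\frac{Cn^\varepsilon}R+o(1)=C\log\frac1{1-\alpha}+o(1).\tag{22}$$
The constant $C$ does not depend on $\alpha$.

**Step 2: the initial segment vanishes in the limit.** In the periodic system, let $\Psi'=\Psi1_{\{|\Psi|\le\sqrt n\}}$. It has mean zero by time reversal. By (2) and (4), its correlation at lag $i$ is at most $C\min(\log n,\,n\lambda^i)$. Its sums over $k$ steps therefore have variance at most $Ck\log^2n$.

The Rademacher–Menshov maximal inequality and (4) now show that
$$A_n=\Big\{\max_{k\le n_0}|S_k|>\sqrt n\Big\}\quad\text{satisfies}\quad\bar\mu(A_n)\le Cn^{-\alpha}\log^4n.$$

An unmarked stretch follows $T_0$, and it starts either at time 0 or at a point of $Y$. Lifting $A_n$ to $M^0$, we have
$$\mu(Y\cap A_n)\le C\|\Sigma\|_{3/2}\,\bar\mu(A_n)^{1/3}.$$
By (10) and time reversal, the marked flights with an endpoint farther than $\sqrt n$ from the origin have measure $O(n^{-1/2})$.

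Apply Corollary 7 with $\varepsilon<\alpha/3$. With probability tending to 1, up to time $n_0$ no such flight occurs and no stretch starts in $A_n$. On that event,
$$\max_{i\le n_0}|q_i|\le C\sqrt n=o(\mathfrak a_n).$$

Moreover, (6) gives $\mathbb P(\max_{i<n_0}\tau_i>n)\le Cn^{-\alpha}$ and $\mathbb E\min(\tau_i,n)\le C\log n$. Hence $\sum_{i<n_0}\tau_i=o(n)$ in probability.

**Step 3: conclusion.** The law at time $n_0$ is a standard family with bounded $Z$. By Theorem B, it gives mass $o(1)$ to the added scatterers. Discard that part and continue the rest by $T_0$.

By (U) and Step 2, the resulting rescaled path converges to $B$, and its cumulative flight time divided by $n$ converges to $\bar\tau t$. By (22), it agrees with the true path up to time $n$, except with probability $C\log\frac1{1-\alpha}+o(1)$. Letting $n\to\infty$ and then $\alpha\to0$ proves both limits for $\mathcal S$.

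For the flow, an absolutely continuous initial law induces an absolutely continuous law at the first collision. The trajectory is the same polygon, parametrized by cumulative flight time. The random time change theorem gives the limit $(B_{t/\bar\tau})_t$. ∎
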